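\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Maximally inflected curves and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real rational curve in $\PP^n$ is maximally inflected if all roots of its
Wronskian are real. We show that every immersed circle in $\RP^n$, $n\ge2$,
is a $C^1$-limit of reparametrized maximally inflected curves with simple
inflection points. In particular, every knot in $\RP^3$ is isotopic to the
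real part of a nonsingular maximally inflected curve. This answers a question
of Sottile.

For a nontrivial knot in $\R^3$ with crossing number $c$, we construct such
a curve of degree at most $8c-4$. The linear order of growth is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A rational curve of degree $d$ spanning $\PP^n$ has $(n+1)(d-n)$ inflection
points, the roots of its Wronskian. A real curve is called maximally inflected
if all these points are real. By the conjecture of B.~and M.~Shapiro, proved in
\cite{EG1} for $n=1$ and in \cite{MTV1} for all $n$, a rational curve with real
inflection points is real in suitable coordinates. The reason is that a fiber
of the Wronski map is the spectrum of a Bethe algebra, whose generators are
self-adjoint when the points are real, see \cite{MTV2}. Thus there are many
maximally inflected curves, and it is natural to ask what they look like.

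Kharlamov and Sottile \cite{KS} introduced these curves and found that maximal
inflection restricts the topology. For example, a maximally inflected plane
curve of degree $d$ with simple inflection points has at most $\binom{d-2}2$
nodes with real branches, while a general rational curve has $\binom{d-1}2$
nodes. Sottile asked which knot types occur for maximally inflected space
curves, see \cite[Section 11.2]{So}. We know of no earlier result on this
question.

In this paper, we show that all knot types occur. More generally, every
immersed circle in $\RP^n$, $n\ge2$, can be approximated, together with its
tangent lines, by maximally inflected curves with simple inflection points.
The approximation gives no estimate of the degree. For knots in $\R^3$, we give
a second construction, in which the degree is at most linear in the crossing
number.

The closest earlier result is a theorem of D.~Bishop \cite{Bi}: a continuous
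function on an interval is a uniform limit of polynomials whose critical points
all lie in that interval. This concerns the case $n=1$, for paths that do not
pass through infinity. Like \cite{Bi}, we use perturbed Chebyshev polynomials.
Prescribing a function through the averages of a rapidly oscillating derivative
is the idea of convex integration \cite{G}. For real rational knots with no
condition on the inflection points, see \cite{Bj, MO}.

In Section \ref{sec curves}, we recall the properties of the Wronski map and
state the main results, Theorems \ref{1 thm} and \ref{2 thm}.

Both constructions first produce curves with highly degenerate points.
In Section \ref{sec stat}, we remove such points while keeping the inflection
points real and the tangent lines almost unchanged. This step rests on the
reality theorem of \cite{MTV1}.

In Section \ref{sec prim}, we obtain maximally inflected curves in $\PP^n$ by
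integrating maximally inflected curves in $\PP^{n-1}$. In Section
\ref{sec paths}, we use this operation to approximate paths by induction on
$n$. In Section \ref{sec roses}, we write down polynomial curves that realize
petal diagrams of knots. Section \ref{sec proofs} completes the proofs of the
two theorems.

\section{Maximally inflected curves}
\label{sec curves}

\subsection{Wronski map}

Let $\C_d[t]$ be the space of polynomials of degree at most $d$. We regard its
elements as binary forms of degree $d$, so that they have an order of vanishing
at every point of $\PP^1=\C\cup\{\infty\}$. A polynomial is called
\emph{real-rooted} if it is nonzero and has no roots outside $\R$.

Set $\Wr(f_0,\dots,f_n)=\det\bigl(f_i^{(j)}\bigr)_{i,j=0}^n$. For a subspace
$V\subset\C_d[t]$ of dimension $n+1$, the Wronskian $\Wr V$ of a basis is
a nonzero element of $\C_D[t]$, $D=(n+1)(d-n)$, defined up to a factor.

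\begin{thm}[\cite{EH1}]
\label{finite}
The Wronski map $V\mapsto\Wr V$ from the Grassmannian of $(n+1)$-dimensional
subspaces of\/ $\C_d[t]$ to $\PP(\C_D[t])$ has finite fibers.
\qed
\end{thm}

\begin{thm}[\cite{MTV1}]
\label{real}
If\/ $\Wr V$ is real-rooted, then $V$ has a basis of real polynomials.
\qed
\end{thm}

We will also use the open mapping theorem in the following form. If $\Phi$ is
a holomorphic map of manifolds of the same dimension and a point $a$ is
isolated in its fiber, then the image of every neighborhood of $a$ contains
a neighborhood of $\Phi(a)$.

The orders of vanishing $e_0<\dots<e_n$ of the nonzero elements of $V$ at
$s\in\PP^1$ are the \emph{exponents} of $V$ at $s$. The number
$\sum_i(e_i-i)$ is the \emph{weight} at $s$. It equals the order of $\Wr V$
at $s$. Exponents do not increase under a small perturbation of $V$. Hence
a space that is close to $V$ and has the same weight at $s$ has the same
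exponents at $s$.

\subsection{Curves}

A \emph{curve} of degree $d$ in $\PP^n$ is a map $f=(f_0:\dots:f_n)$, where
$f_i\in\C_d[t]$ are linearly independent and have no common zero on $\PP^1$.
Its Wronskian, exponents and weights are those of the span of the $f_i$.
Limits of curves of a fixed degree are understood coefficientwise.

For a curve we have $e_0=0$ at every point. The exponent $e_1$ is the
\emph{multiplicity} of the point. A point is \emph{stationary} if $e_1>1$.
For a finite point $s$, this means that the vectors $(f_i(s))$ and $(f_i'(s))$
are proportional. The zeros of $\Wr f$ on $\PP^1$ are the \emph{inflection
points}.

A curve is \emph{maximally inflected} if the $f_i$ are real and $\Wr f$ is
real-rooted. We call it \emph{generic} if all zeros of $\Wr f$ on $\PP^1$ are
simple and, in the case $n\ge3$, the map $f:\PP^1\to\PP^n$ is an embedding.
For $n\ge2$, a generic curve has no stationary points.

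\begin{lem}
\label{generic}
Every maximally inflected curve is a limit of generic maximally inflected
curves of the same degree.
\end{lem}

\begin{proof}
The Wronski map is open by Theorem \ref{finite}. So arbitrarily close to the
given space there are spaces whose Wronskians have $D$ simple real zeros.
They are real by Theorem \ref{real}, and they form an open subset of the real
Grassmannian. For $n\ge3$, the spaces that do not define an embedding lie in
a proper algebraic subset, which is nowhere dense in the real Grassmannian.
\end{proof}

For a real curve $f$ and $t\in\RP^1$, denote by $Tf(t)$ the pair formed by
the point $f(t)$ and the tangent line at $t$. This is a continuous map from
$\RP^1$ to the manifold of pointed lines in $\RP^n$, defined at stationary
points as well. We fix a metric on that manifold. We use the same notation for
smooth immersions. If $n=1$, we set $Tf=f$ for any map $f$.

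\subsection{First main result}

\begin{thm}
\label{1 thm}
Let $n\ge2$, and let $\gamma:\RP^1\to\RP^n$ be an immersion of class $C^1$.
Then there exist generic maximally inflected curves $f^{k}$ in $\PP^n$ and
diffeomorphisms $h_k$ of\/ $\RP^1$, $k=1,2,\dots$, such that $h_k$ tends to the
identity uniformly and $f^{k}\circ h_k$ tends to $\gamma$ in the
$C^1$-topology.
\end{thm}

We prove the theorem in Section \ref{proof 1}. Embeddings of a circle that are
$C^1$-close are isotopic, and so are $C^1$-close immersions into a surface with
only transversal double points. This gives two corollaries.

\begin{cor}
\label{knots}
Every smooth knot in $\RP^3$ is isotopic to the real part of a nonsingular
maximally inflected curve with simple inflection points.
\qed
\end{cor}

\begin{cor}
\label{plane}
Every immersed circle in $\RP^2$ whose only multiple points are transversal
double points is ambient isotopic to $f(\RP^1)$ for a generic maximally
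inflected plane curve $f$.
\qed
\end{cor}

\begin{rem}
For $n=2$, one cannot replace $C^1$ by $C^2$ in Theorem \ref{1 thm}.
A curve that is $C^2$-close to an oval of positive curvature has no real
inflection points. If it is maximally inflected, then it is a conic.
\end{rem}

\subsection{Second main result}

We identify $\R^3$ with an affine chart of $\RP^3$. Denote by $c(K)$ the
crossing number of a knot $K\subset\R^3$ and by $p(K)$ its petal number, see
Section \ref{sec petal}.

\begin{thm}
\label{2 thm}
Let $K\subset\R^3$ be a nontrivial smooth knot. Then there exists a generic
maximally inflected curve $f$ in $\PP^3$ of degree
\[
4\,p(K)\,\le\,8\,c(K)-4
\]
such that $f(\RP^1)$ lies in $\R^3$ and is isotopic to $K$.
\end{thm}

We prove the theorem in Section \ref{proof 2}.

\begin{rem}
No bound of the form $o(c(K))$ holds for all knots. A height function on
a rational curve of degree $d$ has at most $2d-2$ critical points, so a knot
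of degree $d$ in $\R^3$ has bridge number at most $d-1$. The connected sum $K$
of $k$ trefoils has $c(K)\le3k$ and bridge number $k+1$, see \cite{Sch}.
Hence $d>c(K)/3$ for these knots.
\end{rem}

\section{Stationary points}
\label{sec stat}

\subsection{Insertion of a model}

Let $f$ be a maximally inflected curve of degree $d$. Let
$E=\{0=e_0<\dots<e_n\}$ be its exponents at $t=0$, and $l$ the weight.
After a real linear change of coordinates,
\[
f_i\,=\,t^{e_i}+\sum_{j>e_i}v^0_{ij}\,t^j .
\]
In this subsection, the index $j$ in such sums runs over
$\{0,\dots,d\}\setminus E$. A \emph{model of type $E$} is a space $U$ with
real-rooted Wronskian and a basis of real polynomials of degrees
$e_0,\dots,e_n$. We write the basis as
\[
u_i\,=\,t^{e_i}+\sum_{j<e_i}u^0_{ij}\,t^j .
\]

The next lemma combines Theorem \ref{real} with the dimension argument used in
\cite{EH2} to smooth limit linear series.

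\begin{lem}
\label{insert}
Let $U$ be a model of type $E$. For all small $\eps>0$, there exist real
numbers $u_{ij},v_{ij}$, tending to $u^0_{ij},v^0_{ij}$ as $\eps\to0$, such
that the Wronskian of the polynomials
\begin{equation}
\label{feps}
f^\eps_i\,=\,t^{e_i}+\sum_{j<e_i}\eps^{e_i-j}u_{ij}\,t^j
+\sum_{j>e_i}v_{ij}\,t^j,\qquad i=0,\dots,n,
\end{equation}
is proportional to $(\Wr U)(t/\eps)\cdot t^{-l}\,\Wr f(t)$. In particular,
$f^\eps$ is a maximally inflected curve of degree $d$, and $f^\eps\to f$.
\end{lem}

\begin{proof}
Regard $\eps,u_{ij},v_{ij}$ as $D+1$ complex variables, and write the Wronskian
of \eqref{feps} as $\sum_{k=0}^DW_k\,t^k$. The choice of a monomial $t^{j_i}$
in each $f_i^\eps$ contributes to $W_k$ with $k=l+\sum_i(j_i-e_i)$. The
contribution contains $\eps$ to the power $\sum_i\max(e_i-j_i,0)$. Therefore
\[
\widetilde W_k\,=\,\eps^{-\max(l-k,\,0)}\,W_k
\]
is a polynomial in $\eps,u,v$. Put $\eps=0$. For $k\le l$, only the choices
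with all $j_i\le e_i$ remain, so $\widetilde W_k$ is the coefficient of $t^k$
in the Wronskian of the polynomials $t^{e_i}+\sum_{j<e_i}u_{ij}t^j$. For
$k\ge l$, it is the coefficient of $t^k$ in the Wronskian of the polynomials
$t^{e_i}+\sum_{j>e_i}v_{ij}t^j$. In particular, $\widetilde W_l$ is a nonzero
constant for $\eps=0$. By Theorem \ref{finite}, the point $a=(0,u^0,v^0)$ is
isolated in its fiber under the map
\[
\Phi:(\eps,u,v)\,\mapsto\,
\bigl(\eps,\,(\widetilde W_k/\widetilde W_l)_{k\ne l}\bigr)\in\C^{D+1}.
\]

Normalize $A=\Wr U$ to be monic, and $B=t^{-l}\Wr f$ by $B(0)=1$. Let
$C_k$ be the coefficients of $\eps^lA(t/\eps)B(t)$, and define
$\widetilde C_k$ in the same way as $\widetilde W_k$. As $\eps\to0$, the
number $\widetilde C_k$ tends to the coefficient of $t^k$ in $A$ if $k\le l$,
and to that in $t^lB$ if $k\ge l$. Thus the point
$\bigl(\eps,(\widetilde C_k/\widetilde C_l)_{k\ne l}\bigr)$ tends to
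$\Phi(a)$. By the open mapping theorem, it has a preimage that tends to $a$.

The corresponding polynomials \eqref{feps} have the required Wronskian, which
is real-rooted. By Theorem \ref{real}, their span is invariant under
conjugation. They form the only basis of the span in which the coefficient of
$t^{e_k}$ in the $i$-th element equals $\delta_{ik}$. Hence they are real.
\end{proof}

\subsection{Two models}

\begin{lem}
\label{models}
Let $n\ge2$ and $e_1\ge3$. Then there exist a model $U$ of type $E$ and
a number $k\in\{e_1-1,\,e_1-3\}$ such that
\begin{enumerate}
\item[(i)] the weight of $U$ at $0$ is less than $l$;
\item[(ii)] the polynomials $u_1',\dots,u_n'$ are divisible by $t^k$, and
$t^{-k}u_1'$ has no real roots.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $e_i>e_{i-1}+1$ for some $i\ge2$. As in \cite{EG2}, take
$u_i=t^{e_i}+t^{e_i-1}$ and $u_j=t^{e_j}$ for $j\ne i$. Then
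$\Wr U=t^{l-1}(\alpha t+\beta)$ with nonzero real $\alpha,\beta$, and
$k=e_1-1$ satisfies (ii).

Otherwise, $e_i=e_1+i-1$ for all $i\ge1$, and $l=n(e_1-1)$. Consider the space
\[
Z\,=\,\{\,z\in\C_{n+1}[t]\ |\ 2z'(1)=3z(1),\ \ 2z'(-1)=-3z(-1)\,\}.
\]
It contains $3t^2+1$ and no nonzero polynomial of degree at most one. So it has
a real basis of degrees $2,\dots,n+1$.

Let $c\ne\pm1$ be a complex root of $\Wr Z$. Then $Z$ contains a nonzero
polynomial $(t-c)^n(\alpha t+\beta)$. The equations of $Z$ take the form
\[
\alpha=\lambda_-(\alpha+\beta),\qquad \alpha=\lambda_+(\alpha-\beta),\qquad
\lambda_\pm=\frac32-\frac n{1\pm c}\,.
\]
They have a nonzero solution only if
$\lambda_++\lambda_-=2\lambda_+\lambda_-$, that is,
\[
c^2\,=\,1+\tfrac43\,n(n-2).
\]
Hence all roots of $\Wr Z$ are real and nonzero. Set $k=e_1-3$ and
$U=\{u\ |\ u'\in t^kZ\}$. Then $\Wr U=t^{nk}\Wr Z$, so $U$ is a model of type
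$E$ with weight $nk<l$ at $0$. The polynomial $t^{-k}u_1'$ is proportional to
$3t^2+1$.
\end{proof}

\subsection{Lowering of multiplicities}

\begin{prop}
\label{resolve}
Let $n\ge2$, and let $f$ be a maximally inflected curve in $\PP^n$. Then $f$ is
a limit of maximally inflected curves $g$ of the same degree such that
\begin{enumerate}
\item[(i)] $Tg$ tends to $Tf$ uniformly on $\RP^1$;
\item[(ii)] the multiplicity of $g$ equals one at the points where the
multiplicity of $f$ is odd, and equals two at the points where it is even.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the sum of the weights of $f$ at the points of multiplicity
at least three. If there are no such points, take $g=f$. Otherwise, move one of
them to $t=0$ by a real M\"obius transformation. Take $U$ and $k$ from Lemma
\ref{models}, and $f^\eps$ from Lemma \ref{insert}.

The polynomials $\eps^{-e_i}f_i^\eps(\eps t)$ tend to $u_i$, and their span has
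the same weight at $0$ as $U$. Hence $f^\eps$ has the same exponents at $0$ as
$U$. In particular, its multiplicity at $0$ is $k+1\equiv e_1\pmod 2$, and
$f_1^\eps,\dots,f_n^\eps$ are divisible by $t^{k+1}$.

Set $r=|t|+\eps$ for real $t$. We have $f_0^\eps=1+O(t)$ and
$(f_0^\eps)'=O(1)$. So formula \eqref{feps} gives, for $i\ge1$ and $r\to0$,
\[
t^{-k}\,(f_i^\eps/f_0^\eps)'\,=\,H_i(t,\eps)+o(r^{e_i-1-k}),\qquad
H_i(t,\eps)=\eps^{e_i-1}\,t^{-k}\,u_i'(t/\eps).
\]
Here $H_i$ is a homogeneous polynomial of degree $e_i-1-k$, and $H_1$ has no
zeros in $\R^2\setminus\{0\}$. Therefore, for small $r$, the point $t$ is not
stationary unless $t=0$, and the tangent line at $t$ makes an angle $O(r)$ with
the first coordinate axis. That axis is the tangent line of $f$ at $0$.

Now let $s\in\RP^1$, $s\ne0$, and let $m$ be the multiplicity of $f$ at $s$.
For small $\eps$, the curves $f^\eps$ and $f$ have the same weight at $s$, and
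hence the same exponents. In a local parameter at $s$, the bivector
$f^\eps\wedge(f^\eps)'$ is divisible by the $(m-1)$-st power of the parameter.
The quotient converges near $s$ to a bivector that does not vanish at $s$.
Thus, in a fixed neighborhood of $s$, the maps $Tf^\eps$ converge uniformly to
$Tf$ and no new stationary points appear.

By compactness, $Tf^\eps\to Tf$ uniformly on $\RP^1$. Moreover, the stationary
points of $f^\eps$ other than $0$ are those of $f$, with the same exponents.
The weight at $0$ has decreased. It remains to apply the induction hypothesis
to $f^\eps$.
\end{proof}

\section{Rational primitives}
\label{sec prim}

Fix $R\ge1$ and set $I=[-R,R]$. The points $R\cos2\pi r$, $r\in\mathbb Q$,
other than $\pm R$ form a dense subset $\Sigma\subset I$. In this section,
$S$ is a finite subset of $\Sigma$, and
\[
\omega\,=\,\prod_{s\in S}\,(t-s).
\]

\subsection{Integration of a curve}

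Let $\eta\in\R[t]^n$ be a vector of polynomials such that
\begin{equation}
\label{stat}
\eta(s)\ne0,\qquad \eta'(s)\in\R\,\eta(s),\qquad s\in S.
\end{equation}
We look for a real polynomial $P$ and a vector of rational functions
$\xi\in\R(t)^n$ such that
\begin{equation}
\label{prim}
\xi'=(P/\omega)^2\,\eta,\qquad P\ \text{is real-rooted},\qquad
P(s)\ne0\ \ \text{for}\ s\in S.
\end{equation}
Such a function $\xi$ has a simple pole at every point of $S$ and no other
finite poles.

\begin{lem}
\label{integrate}
Assume that $\Wr\eta$ is real-rooted and that \eqref{stat}, \eqref{prim} hold.
Then $(1:\xi)$ is a maximally inflected curve in $\PP^n$. The roots of $P$ are
stationary points of this curve.
\end{lem}

\begin{proof}
The curve is given by the coprime polynomials $\omega,\omega\xi_1,\dots,
\omega\xi_n$. Their Wronskian equals
$\omega^{n+1}\Wr\xi'=\omega^{1-n}P^{2n}\,\Wr\eta$. At a root of $P$ we have
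$\xi'=0$.
\end{proof}

\begin{lem}
\label{start}
Let $\eta$ satisfy \eqref{stat}, and let $S'\subset\R\setminus S$ be finite.
Then \eqref{prim} has a solution in which $P$ vanishes on $S'$.
\end{lem}

\begin{proof}
By \eqref{stat}, the vanishing of the residue of $(P/\omega)^2\eta$ at $s$ is
a single equation, which prescribes a real value of $P'(s)/P(s)$. Take
\[
P=P_0\cdot(\omega^2-\eps g),\qquad P_0=\prod_{s'\in S'}(t-s'),
\]
where $g$ is real, $\deg g<2|S|$, and $g(s)=1$ for $s\in S$. Then
$P'(s)/P(s)=P_0'(s)/P_0(s)+g'(s)$. So Hermite interpolation gives a polynomial
$g$, independent of $\eps$, for which all residues vanish. For small $\eps>0$,
the polynomial $\omega^2-\eps g$ has two real roots near every point of $S$.
Hence it is real-rooted.
\end{proof}

\subsection{Chebyshev multipliers}

We will change the speed of $\xi$ by multiplying $\xi'$ by a rapidly
oscillating square. In general, this creates large jumps of the primitive
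across the poles. The jumps cancel for the following product of Riesz type:
\begin{equation}
\label{riesz}
\prod_{i=0}^{N-1}\frac43\,\bigl(\cos(3^iv)-\beta\bigr)^2\,=\,
\sum_{j\ge0}c_j(\beta)\cos jv .
\end{equation}
The coefficients $c_j$ are polynomials in $\beta$.

\begin{lem}
\label{cj}
We have $c_0(\beta)=\bigl(\frac23+\frac43\beta^2\bigr)^N$ and\/
$\sum_j j\,c_j(1/2)=0$.
\end{lem}

\begin{proof}
For $A=\sum_ja_j\cos jv$, set $L(A)=\sum_jja_j$. If $A$ has degree less than
$m$, then $A\cos mv$ has zero constant term and $L(A\cos mv)=mA(0)$. The
product of the first $i$ factors in \eqref{riesz} has degree $3^i-1$. The next
factor is
\[
\tfrac23+\tfrac43\beta^2-\tfrac83\beta\cos mv+\tfrac23\cos2mv,\qquad m=3^i.
\]
It multiplies the constant term by $\frac23+\frac43\beta^2$. For $\beta=1/2$,
it changes $L(A)$ by $\bigl(-\frac43m+\frac23\cdot2m\bigr)A(0)=0$.
\end{proof}

Let $\xi\in\R(t)^n$ have at most simple poles at the points of $S$ and no other
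finite poles. For a continuous function $w$ on $I$ with $(w-1)/\omega^2$
bounded, set
\[
\xi^w(t)\,=\,\xi(t)+\int_{-R}^t(w-1)\,\xi'\,dt,\qquad t\in I\setminus S.
\]
If $Q$ is a polynomial and $Q'=0$ on $S$, then $Q^2\xi'$ has no residues.
Denote by $\xi[Q]$ its rational primitive with the value $\xi(-R)$ at $-R$.

\begin{prop}
\label{cheb}
Let $w$ be a positive continuous function on $I$ that equals $1$ near $S$.
Then there exist real polynomials $Q_1,Q_2,\dots$ such that
\begin{enumerate}
\item[(i)] $Q_k$ is real-rooted, and $Q_k(s)\ne0$, $Q_k'(s)=0$ for $s\in S$;
\item[(ii)] the polynomials $Q_k$ are uniformly bounded on $I$;
\item[(iii)] $\xi[Q_k]\to\xi^w$ uniformly on compact subsets of
$I\setminus S$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $N$ so that $2/3<w^{1/N}<2$. Then $w=c_0(\beta_*)$ for a continuous
function $\beta_*$ with values in $(0,1)$, equal to $1/2$ near $S$. Approximate
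$(\beta_*-1/2)/\omega^2$ uniformly by a real polynomial $\beta_1$, and set
$\beta=1/2+\omega^2\beta_1$. Then $0<\beta<1$ on $I$, and
$(c_0(\beta)-w)/\omega^2$ is uniformly small. Hence so is
$\xi^{c_0(\beta)}-\xi^w$.

Put $t=R\cos\theta$, $0\le\theta\le\pi$, and let $\theta_s$ correspond to
$s\in S$. Let $T_m$ be the Chebyshev polynomial, $T_m(\cos\theta)=\cos m\theta$.
Consider the integers $M>\deg\beta$ with $M\theta_s\in2\pi\mathbb Z$ for all
$s\in S$. There are infinitely many of them because $S\subset\Sigma$. Set
\[
Q\,=\,\prod_{i=0}^{N-1}\frac2{\sqrt3}\,\bigl(T_{3^iM}(t/R)-\beta(t)\bigr).
\]
The $i$-th factor has degree $3^iM$ and alternating signs at the $3^iM+1$
points of $I$ where $T_{3^iM}(t/R)=\pm1$. So $Q$ is real-rooted. Also
$Q(s)=3^{-N/2}$, $Q'(s)=0$, and $Q^2\le(16/3)^N$ on $I$. The bound does not
depend on $\beta$ or $M$. By a diagonal argument, it suffices to show that
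$\xi[Q]\to\xi^{c_0(\beta)}$ on compact subsets of $I\setminus S$ as
$M\to\infty$.

As a function of $\theta$, $\xi$ has at most a simple pole at $\theta_s$.
So the polar part of $d\xi/d\theta$ there is $a_s(\theta-\theta_s)^{-2}$ with
$a_s\in\R^n$. Since $c_j(\beta)=c_j(1/2)+O((\theta-\theta_s)^2)$, we have
\[
\frac d{d\theta}\bigl(\xi[Q]-\xi^{c_0(\beta)}\bigr)\,=\,
\sum_{j\ge1}h_j(\theta)\cos jM\theta\,+\,
\sum_{s\in S}a_s\sum_{j\ge1}c_j(1/2)\,
\frac{\cos jM(\theta-\theta_s)}{(\theta-\theta_s)^2}\,,
\]
where the $h_j$ are analytic on $[0,\pi]$ and independent of $M$. The integral
of the first sum from $\pi$ to $\theta$ tends to zero uniformly. A meromorphic
primitive of $u^{-2}\cos mu$, $m>0$, is
\[
-\,\frac{\cos mu}u-m\int_0^{mu}\frac{\sin v}v\,dv\,=\,
-\,\frac{\pi m}2\,\sgn u+O\Bigl(\frac1{mu^2}\Bigr).
\]
Put $m=jM$ and sum over $j$ with the coefficients $c_j(1/2)$. The leading terms
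cancel by Lemma \ref{cj}. So the second sum has a meromorphic primitive that
tends to zero uniformly away from the points $\theta_s$. The function
$\xi[Q]-\xi^{c_0(\beta)}$ is meromorphic in $\theta$ and vanishes at
$\theta=\pi$, so it tends to zero as well.
\end{proof}

\section{Approximation of paths}
\label{sec paths}

\subsection{Admissible paths}

Consider the rational normal curve
\[
\kappa_n(t)\,=\,(1:t:t^2/2!:\dots:t^n/n!).
\]
Let $H\subset\RP^n$ be the hyperplane where the initial coordinate vanishes.
A smooth path $\gamma:I\to\RP^n$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\gamma=\kappa_n$ near the points $\pm R$;
\item[(b)] $\gamma$ is an immersion if $n\ge2$, and has finitely many critical
points if $n=1$;
\item[(c)] the set $S=\gamma^{-1}(H)$ is a finite subset of $\Sigma$, and near
each $s\in S$ we have $\gamma(t)=(1:a_s+v_s/(s-t))$ with $a_s,v_s\in\R^n$,
$v_s\ne0$.
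\end{enumerate}

\begin{lem}
\label{adm}
Let $S'\subset I$ be finite. Every continuous path $I\to\RP^n$ from
$\kappa_n(-R)$ to $\kappa_n(R)$ is a uniform limit of admissible paths with
$S\cap S'=\varnothing$. Every smooth immersion satisfying {\rm(a)} is
a $C^1$-limit of admissible paths.
\end{lem}

\begin{proof}
A continuous path with these endpoints is a uniform limit of smooth paths
satisfying (a). The remaining changes are $C^1$-small and are made away from
$\pm R$. By general position, we get (b) and transversality to $H$. A small
reparametrization moves $S$ into $\Sigma\setminus S'$. Finally, let $\Gamma$
be a lift of the path to $\R^{n+1}$ near $s\in S$. Using a cutoff function,
replace $\Gamma$ by $\Gamma(s)+(t-s)\Gamma'(s)$ near $s$. This gives (c).
\end{proof}

For an admissible path, write $\gamma=(1:\phi)$ on $I\setminus S$, and set
$\tau_\gamma=\phi'/|\phi'|$. Near $s\in S$, this function is constant and
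equals $\tau_s=v_s/|v_s|$. So $\tau_\gamma$ is defined and continuous on $I$,
except at the critical points in the case $n=1$.

\subsection{Integration step}

\begin{prop}
\label{step}
Let $\gamma$ be admissible, and let $S'\subset I\setminus S$ be finite. Let
$\eta^\nu\in\R[t]^n$ be a sequence of vectors satisfying \eqref{stat}. Assume
that on $I$, outside the critical points of $\gamma$, the vectors $\eta^\nu$ do
not vanish and $\eta^\nu/|\eta^\nu|\to\tau_\gamma$ uniformly. Let $\alpha>0$.
Then for all large $\nu$, equation \eqref{prim} with $\eta=\eta^\nu$ has
a solution such that $P$ vanishes on $S'$ and, for $f=(1:\xi)$, the distance
between $Tf$ and $T\gamma$ is less than $\alpha$ on $I$.
\end{prop}

\begin{proof}
Choose disjoint intervals $J_s=[s-\delta,s+\delta]\subset(-R,R)$ on which the
formula in (c) holds and such that each set $T\gamma(J_s)$ has diameter less
than $\alpha/2$. Write $\eta=\eta^\nu$ and $\tau=\eta/|\eta|$. For large $\nu$,
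we have $\langle\tau,\tau_s\rangle>0$ on $J_s$. There we set
$\hat\tau=\tau/\langle\tau,\tau_s\rangle$. This function is analytic, and
$\hat\tau'(s)=0$ by \eqref{stat}.

Call a locally absolutely continuous function $\zeta:I\setminus S\to\R^n$
\emph{directed} if $\zeta'=\mu\tau$ with $\mu\ge0$ and $\zeta$ is meromorphic
with a simple pole near each $s\in S$. Let $\Lambda\zeta(t)$ be the point
$(1:\zeta(t))$ together with the line joining it to $(0:\tau(t))$. If $\xi$
solves \eqref{prim}, then $\xi$ is directed and $\Lambda\xi=Tf$. For a directed
function, define on $J_s$
\begin{equation}
\label{xb}
x=\langle\zeta,\tau_s\rangle,\qquad b=\zeta-x\hat\tau.
\qquad\text{Then}\qquad x'\ge0,\qquad b'=-x\,\hat\tau'.
\end{equation}
Since $\hat\tau'(s)=0$, the derivative $b'$ is bounded. Hence $b$ is regular at
$s$, and $x$ has a simple pole. The line of $\Lambda\zeta$ is spanned by
$(1,b)$ and $(0,\hat\tau)$, and the point is given by $(1,b)+x\,(0,\hat\tau)$.
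Thus, on all of $J_s$, $\Lambda\zeta$ is a continuous function of $b$,
$\hat\tau$ and $x\in\RP^1$. The same formulas describe $T\gamma$ on $J_s$ if we
replace $\hat\tau$ by $\tau_s$, $x$ by $x_\gamma=\langle\phi,\tau_s\rangle$,
and $b$ by the constant $b_\gamma=\phi-x_\gamma\tau_s$.

Take $P$ and $\xi$ from Lemma \ref{start}, with $\xi(-R)=\phi(-R)$. Then
$\xi'=\rho\tau$, where $\rho=(P/\omega)^2|\eta|$. We change the speed $\rho$ in
three steps.

\smallskip
\emph{Step 1.} For small $\sigma>0$, define a function $\mu$ as follows.
Outside the intervals $J_s$, set $\mu=|\phi'|$. Set $\mu=\rho$ on
$[s-\sigma,s+\sigma]$, let $\mu$ be a constant $\mu_s$ on
$(s+\sigma,s+2\sigma]$, and set $\mu=0$ on the rest of $J_s$. Let
\[
\zeta(t)\,=\,\xi(t)+\int_{-R}^t(\mu-\rho)\,\tau\,dt .
\]
Choose $\mu_s$ so that
\[
x(s+\delta)-x(s-\delta)\,=\,x_\gamma(s+\delta)-x_\gamma(s-\delta).
\]
Denote the right-hand side by $X_s$. We have
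$x(s+\sigma)-x(s-\sigma)=-c/\sigma+O(\sigma)$ with $c>0$. So $\mu_s>0$ for
small $\sigma$, and $\zeta$ is directed.

Fix $\nu$ and let $\sigma\to0$. We go through the points $s\in S$ from left to
right, so we may assume that $\zeta(s-\delta)$ stays bounded. On
$[s-\sigma,s+2\sigma]$, we have $|x|\le C/|t-s|$ with $C$ independent of
$\sigma$. By \eqref{xb}, the function $b$ varies by $O(\sigma)$ on that
interval. On each of the two remaining parts of $J_s$, the function $\zeta$ is
constant. Therefore
\[
\zeta(s+\delta)-\zeta(s-\delta)\to X_s\,\hat\tau(s),\qquad\text{while}\qquad
\phi(s+\delta)-\phi(s-\delta)=X_s\,\tau_s .
\]
Outside the intervals $J_s$, we have $\zeta'-\phi'=|\phi'|(\tau-\tau_\gamma)$.

Now let $\nu\to\infty$, with $\sigma$ sufficiently small for each $\nu$. Then
$\zeta\to\phi$ uniformly outside the interiors of the $J_s$. On $J_s$, we have
$\hat\tau\to\tau_s$ and $b\to b_\gamma$ uniformly. By monotonicity, the values
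of $x$ on $J_s$ fill the arc of $\RP^1$ from $x(s-\delta)$ through $\infty$ to
$x(s+\delta)$, and this arc tends to $x_\gamma(J_s)$. Hence for large $\nu$,
the uniform distance between $\Lambda\zeta$ and $T\gamma$ is less than
$\alpha$. Fix such $\nu$ and $\sigma$.

\smallskip
\emph{Step 2.} The function $\rho$ is continuous on $I\setminus S$ and has
finitely many zeros. So there is a positive continuous function $w$, equal to
$1$ near $S$, with $\int_I|w\rho-\mu|\,dt$ as small as we wish. Then $\xi^w$ is
directed and $\xi^w-\zeta$ is uniformly small. Hence we can fix $w$ so that the
uniform distance between $\Lambda\xi^w$ and $T\gamma$ is less than $\alpha$.

\smallskip
\emph{Step 3.} Take $Q_k$ from Proposition \ref{cheb}. The pair $PQ_k$,
$\xi[Q_k]$ solves \eqref{prim}. It remains to show that
$\Lambda\xi[Q_k]\to\Lambda\xi^w$ uniformly on $I$. This is clear outside the
intervals $J_s$. On $J_s$, let $x_k,b_k$ and $x,b$ be the functions \eqref{xb}
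for $\xi[Q_k]$ and $\xi^w$. Then $x_k\to x$ and $b_k\to b$ uniformly away from
$s$. The functions $x_k$ increase on each side of $s$, and $x$ has a pole at
$s$. Therefore $x_k\to x$ uniformly as maps $J_s\to\RP^1$.

The polynomials $Q_k$ are uniformly bounded, so $x_k'\le C/(t-s)^2$. The values
$x_k(s\pm\delta)$ are bounded, so $|x_k|\le C'/|t-s|$ with $C'$ independent of
$k$. By \eqref{xb}, the functions $b_k$ are uniformly Lipschitz on $J_s$. Hence
$b_k\to b$ uniformly on $J_s$.
\end{proof}

\subsection{Curves with straight ends}

Proposition \ref{step} says nothing about the arc $|t|\ge R$. We control this
arc by a convexity argument. Fix $\eps>0$ with $\eps R>n!$, and consider the
convex cone
\[
\mathcal K_n=\{\,(v_0,\dots,v_{n-1})\in\R^n\ |\ v_{n-1}\ge0,\ \
|v_j|\le\eps\,v_{n-1}\ \text{for}\ j<n-1\,\}.
\]
For a real curve $f$ in $\PP^n$, set $\bar f=(f_0/f_n,\dots,f_{n-1}/f_n)$. We
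say that $f$ has \emph{straight ends} if $\bar f(\infty)=0$ and
\[
f_n(t)\ne0,\qquad -\bar f'(t)\in\mathcal K_n\qquad
\text{for all real $t$ with}\ |t|\ge R.
\]
The $j$-th coordinate of $-\bar\kappa_n'$ is $(n-j)\,(n!/j!)\,t^{j-n-1}$. Hence
$\kappa_n$ has straight ends, and $-\bar\kappa_n'(\pm R)$ are interior points
of $\mathcal K_n$.

\begin{prop}
\label{paths}
Let $n\ge1$ and $\eps R>n!$. Let $\gamma:I\to\RP^n$ be admissible, and let
$S'\subset I\setminus S$ be finite. Then there exists a sequence of maximally
inflected curves $f$ with straight ends, stationary at the points of $S'$, such
that $Tf\to T\gamma$ uniformly on $I$. If $n\ge2$, the curves can be chosen to
have odd multiplicity at every point.
\end{prop}

\begin{proof}
We use induction on $n$. First we choose vectors
$\eta^\nu=(\eta_0,\dots,\eta_{n-1})$ for Proposition \ref{step}.

If $n=1$, let $\eta^\nu=\prod_c(t-c)$, where $c$ runs over the points at which
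$\tau_\gamma$ changes sign. These points lie in $(-R,R)\setminus S$, and
$\eta^\nu/|\eta^\nu|=\tau_\gamma$.

If $n\ge2$, then $\tau_\gamma$ defines a continuous path in $\RP^{n-1}$ from
$\kappa_{n-1}(-R)$ to $\kappa_{n-1}(R)$. By Lemma \ref{adm} and the induction
hypothesis, this path is a uniform limit of maximally inflected curves with
straight ends, stationary at the points of $S$. Represent these curves by
vectors $\eta^\nu$ of coprime real polynomials. Then \eqref{stat} holds, and
with a suitable choice of signs, $\eta^\nu/|\eta^\nu|\to\tau_\gamma$ uniformly.

In both cases, Proposition \ref{step} and Lemma \ref{integrate} give maximally
inflected curves $f=(1:\xi_1:\dots:\xi_n)$, stationary on $S'$, with
$\nu\to\infty$ and $Tf\to T\gamma$ on $I$. Here
$\xi_j'=(P/\omega)^2\eta_{j-1}$, and $\deg P\ge\deg\omega$ by construction. We
show that all but finitely many of these curves have straight ends.

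The polynomial $\eta_{n-1}$ has larger degree than the other $\eta_j$. Hence
$\bar f(\infty)=0$. For the curves far enough in the sequence, $\xi_n(\pm R)$
has the sign $(\pm1)^n$ and $\eta_{n-1}(\pm R)$ has the sign $(\pm1)^{n-1}$, as
for the curve $\kappa_n$. Since $\eta_{n-1}$ has no real roots with
$|t|\ge R$, the function $|\xi_n|$ increases with $|t|$ on both rays. Thus
$\xi_n\ne0$ and $\pm\,\xi_n'/\xi_n\ge0$ for $\pm t\ge R$.

Set $\Delta=\bar f-(0,\bar\eta)$, where $(0,\bar\eta)=0$ if $n=1$.
Differentiation gives
\begin{equation}
\label{pursuit}
-\bar f'\,=\,\frac{\xi_n'}{\xi_n}\,\Delta,\qquad
\bigl(|\xi_n|\,\Delta\bigr)'\,=\,|\xi_n|\,(0,-\bar\eta').
\end{equation}
The last vector lies in $\mathcal K_n$ for $|t|\ge R$. The vectors
$\pm\Delta(\pm R)$ tend to their values for $\kappa_n$, which equal
$-(R/n)\,\bar\kappa_n'(\pm R)$ and are interior points of $\mathcal K_n$.
So eventually $\pm\Delta(\pm R)\in\mathcal K_n$. Integrating the second formula
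in \eqref{pursuit}, we get $\pm\Delta(t)\in\mathcal K_n$ for $\pm t\ge R$. The
first formula now gives $-\bar f'(t)\in\mathcal K_n$ for $|t|\ge R$.

Finally, let $n\ge2$. The vector $\eta$ has no zeros, so $\xi'$ vanishes to
even order at every finite point outside $S$. Hence the multiplicity there is
odd. At the points of $S$ it equals one, because the poles are simple. The
function $\bar f_{n-1}$ decreases on both rays and vanishes at $\infty$, so its
order at $\infty$ is odd. Integration of the cone condition gives
$|\bar f_j|\le\eps|\bar f_{n-1}|$ on the rays for $j<n-1$. Hence that order is
the multiplicity of $f$ at $\infty$.
\end{proof}

\section{Polynomial roses}
\label{sec roses}

\subsection{Petal diagrams}
\label{sec petal}

Let $p$ be odd. Consider a closed piecewise smooth curve
\begin{equation}
\label{rose}
\theta\,\mapsto\,
\bigl(\varrho(\theta)\cos\theta,\ \varrho(\theta)\sin\theta,\ h(\theta)\bigr),
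\qquad \varrho(\theta+\pi)=-\varrho(\theta),\quad h(\theta+\pi)=h(\theta).
\end{equation}
Assume that $\varrho$ has exactly $p$ zeros $\theta_1<\dots<\theta_p$ in
a half-open interval of length $\pi$, that they are simple, and that the
heights $h_j=h(\theta_j)$ are distinct. Then the curve is a knot, and its
projection to the horizontal plane is a rose with $p$ petals. The knot type
depends only on the relative order of $h_1,\dots,h_p$: for two such curves, one
aligns the zeros and interpolates $\varrho$ and $h$ linearly. Changing the
signs of the heights gives the mirror image. This presentation is a \emph{petal
diagram} in the sense of \cite{A}. The least possible $p$ is the petal number
$p(K)$.

\begin{thm}[\cite{A, EHLN}]
\label{petal}
Every knot $K\subset\R^3$ has a petal diagram. If $K$ is nontrivial, then
$p(K)\le2c(K)-1$.
\qed
\end{thm}

\subsection{Curves with prescribed heights}

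Let $p\ge3$ be odd, and let $h_1,\dots,h_p$ be distinct real numbers. Set
\[
x=\prod_{j=1}^p(t-j),\qquad m=\int_0^t(x')^2\,dt,\qquad y=xm,\qquad
b=2(x')^2+xx''.
\]
Then
\begin{equation}
\label{ident}
y'=x'\,(m+xx'),\qquad (m+xx')'=b,\qquad xb=(x^2x')'.
\end{equation}

The function $x$ has constant sign on each interval $(j,j+1)$. So a real
polynomial of degree at most $p-2$ that is orthogonal to $x^3$ on each of these
$p-1$ intervals has $p-1$ roots, and is zero. Consequently, there is a real
polynomial $g$ of degree at most $p-1$ such that
\[
-\frac13\int_j^{j+1}x^3g'\,dt\,=\,h_{j+1}-h_j,\qquad j=1,\dots,p-1.
\]
Fix $\eps>0$ so small that $x+\eps g$ is real-rooted. Choose real polynomials
$r,q,z$ with
\[
r'=x+\eps g,\qquad q'=b\,r,\qquad z'=x'q.
\]
The polynomials $x,y,z$ have degrees $p$, $3p-1$, $4p$ and positive leading
coefficients. We choose the constant term of $z$ so that $z>0$ on $\R$.

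\begin{lem}
\label{rose lem}
The curve $f=(1:x:y:z)$ is maximally inflected, and
\[
z(j+1)-z(j)\,=\,\eps\,(h_{j+1}-h_j),\qquad j=1,\dots,p-1.
\]
\end{lem}

\begin{proof}
By \eqref{ident},
\[
\Wr(1,x,y,z)\,=\,(x')^3\,\Wr(b,\,b\,r)\,=\,(x')^3\,b^2\,(x+\eps g).
\]
The $2p-1$ roots of $x$ and $x'$ are real and interlace. The polynomial $b$ is
positive at the roots of $x$ and negative at the roots of $x'$. Its degree is
$2p-2$, so it is real-rooted. This proves the first claim.

Integrate by parts on $[j,j+1]$, using \eqref{ident} and $x(j)=x(j+1)=0$:
\[
\int x'q=-\int(x^2x')'\,r=\int x^2x'\,(x+\eps g)=-\frac\eps3\int x^3g'.
\]
This is the second claim.
\end{proof}

\begin{prop}
\label{rose prop}
The map $f$ is injective on $\RP^1$. Its image lies in the affine chart where
the last coordinate is nonzero. In that chart, it is isotopic to the knot with
the petal diagram $h_1,\dots,h_p$ or to its mirror image, according to the
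orientation of the chart.
\end{prop}

The image is semialgebraic, so it is a tame knot in spite of its singular
points.

\begin{proof}
We have $z>0$ on $\R$ and $f(\infty)=(0:0:0:1)$, so the image lies in the
chart. Suppose that $f(t)=f(t')$ with $t,t'\in\R$. If $x(t)\ne0$, then
$m(t)=m(t')$, and $t=t'$ because $m$ is strictly increasing. If $x(t)=0$, then
$t=t'$ by Lemma \ref{rose lem}.

For large $Z$, the part of the curve with $z\ge Z$ consists of two arcs,
$t\le t_-$ and $t\ge t_+$, on each of which $z$ is monotone. Join the points of
equal height on these arcs by segments. Together with $f(\infty)$, the segments
form a disc in the chart that meets the knot only along the two arcs. So we may
replace the arcs by the segment from $f(t_+)$ to $f(t_-)$. The new knot lies in
the half-space $z>0$ of the space with coordinates $x,y,z$.

Project the new knot to the $(x,y)$-plane. For $t_-\le t\le t_+$, the moving
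point lies on the line through the origin with slope $m(t)$. This line turns
counterclockwise. The point passes through the origin exactly at
$t=1,\dots,p$, where $x'\ne0$ and $m'\ne0$. Since $p$ is odd and $Z$ is large,
we have $x(t_+),m(t_+)>0$ and $x(t_-),m(t_-)<0$. So the closing segment goes
from the first quadrant to the second, and along it the line completes a turn
by $\pi$. Thus the knot has the form \eqref{rose}. By Lemma \ref{rose lem}, its
heights $z(1),\dots,z(p)$ are ordered as $h_1,\dots,h_p$.
\end{proof}

\section{Proofs of Theorems \ref{1 thm} and \ref{2 thm}}
\label{sec proofs}

\subsection{Proof of Theorem \ref{1 thm}}
\label{proof 1}

It suffices to prove the theorem for a $C^1$-dense set of immersions. The
projective group acts transitively on the nonzero tangent vectors of $\RP^n$.
So after a projective transformation and a $C^1$-small change, we may assume
that $\gamma$ is smooth and equals $\kappa_n$ near $t=\infty$.

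Let $\eps>0$ be small. Choose $R>n!/\eps$ so that $\gamma=\kappa_n$ for
$|t|\ge R-1$. By Lemma \ref{adm} and Proposition \ref{paths}, there is
a maximally inflected curve $f$ with straight ends and odd multiplicities such
that $Tf$ is as close to $T\gamma$ on $I$ as we wish. In particular, we may
assume that $|\bar f_{n-1}(\pm R)|<\eps$, since the corresponding number for
$\kappa_n$ is $n/R<\eps$.

On the arc $R\le|t|\le\infty$, both $f$ and $\gamma=\kappa_n$ satisfy the cone
condition. Hence, in the chart $\bar f$, both stay within $O(\eps)$ of the
origin, and their tangent lines make angles $O(\eps)$ with the last coordinate
axis. So the distance between $Tf$ and $T\gamma$ is $O(\eps)$ on all of
$\RP^1$, with a constant depending only on $n$ and the metric.

Apply Proposition \ref{resolve} to $f$. All multiplicities are odd, so we get
a maximally inflected immersion. Then apply Lemma \ref{generic}; a small
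perturbation of an immersion changes its tangent lines only slightly. Letting
$\eps\to0$, we obtain generic maximally inflected curves $f^k$ with
$Tf^k\to T\gamma$ uniformly.

The normal exponential map of $\gamma$ is a local diffeomorphism near the zero
section of the normal bundle. For large $k$, the map $f^k$ lifts to an immersed
circle in the normal bundle. As $k\to\infty$, the lifts tend uniformly to the
zero section, together with their tangent lines. So the projection of the lift
to the base is a local diffeomorphism of $\RP^1$ that is uniformly close to the
identity. Hence it is a diffeomorphism. Let $h_k$ be its inverse. The lift of
$f^k\circ h_k$ is a section of the normal bundle, and it tends to zero in the
$C^1$-topology. Therefore $f^k\circ h_k\to\gamma$ in the $C^1$-topology.
\qed

\subsection{Proof of Theorem \ref{2 thm}}
\label{proof 2}

Take a petal diagram of $K$ with $p=p(K)$ petals. By Theorem \ref{petal},
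$4p\le8c(K)-4$. Apply Lemma \ref{rose lem} and Proposition \ref{rose prop},
changing the signs of the heights if necessary. After a permutation of the
coordinates, we get a maximally inflected curve $f$ of degree $4p$ that maps
$\RP^1$ injectively onto a knot of type $K$ in $\R^3$. It remains to make the
curve generic without changing the knot type.

For each stationary point $s$ of $f$, choose a closed interval $J_s$ around $s$
with no other stationary points, and a linear function $\ell_s$ on $\R^3$ that
is nonconstant on the tangent line at every $t\in J_s$. Then $\ell_s\circ f$ is
strictly monotone on each side of $s$ in $J_s$. Choose disjoint round balls
$B_s$ centered at the points $f(s)$, so small that $f^{-1}(B_s)$ is an interval
in the interior of $J_s$ and $f$ is transversal to $\partial B_s$.

Let $g$ be a curve from Proposition \ref{resolve}, with $g$ and $Tg$
sufficiently close to $f$ and $Tf$. Then $\ell_s$ is nonconstant on the tangent
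lines of $g$ along $J_s$. So the only possible zero of $(\ell_s\circ g)'$ in
$J_s$ is a simple zero at $s$. Let $\tilde f$ be a generic maximally inflected
curve of degree $4p$ sufficiently close to $g$, see Lemma \ref{generic}. Then
$\tilde f(\RP^1)\subset\R^3$, and $\ell_s\circ\tilde f$ has at most one
critical point in $J_s$.

Away from the stationary points, $f$ is an embedding and $\tilde f$ is
$C^1$-close to it. So $\tilde f$ meets each ball in a single arc, and a small
isotopy preserving the balls makes the two knots coincide outside the balls.
For both $f$ and $\tilde f$, the arc in $B_s$ consists of at most two pieces on
which $\ell_s$ is strictly monotone. Such an arc can be closed along
$\partial B_s$ to a knot on which $\ell_s$ has one maximum and one minimum, and
this knot is trivial. Hence both arcs are unknotted in $B_s$. Unknotted arcs in
a ball with the same endpoints are isotopic relative to the boundary. Therefore
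$\tilde f(\RP^1)$ is isotopic to $f(\RP^1)$, and so to $K$.
\qed

\end{document}
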